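# Gradient estimation in classification at the intrinsic dimension: limit law and exact minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad, Portier and Stupfler proved a limit theorem for a nearest-neighbour LASSO logistic estimator of the gradient of the log-odds in $\mathbb R^p$, with rate $n^{-1/(p+4)}$. Under the same assumptions, and changing only how neighbours are chosen, we prove a limit theorem with rate $n^{-1/(d+4)}$. Here $d\le p$ is the unknown dimension of the span of the gradients near the target point. We also determine, up to constants and for all $n,p,s$, the pointwise and uniform minimax risks for the log-odds and its gradient when these $d$ directions involve $s$ of the $p$ coordinates. The design density is unknown and need not be smooth.

## 1. Previous results and what is new

We observe $n$ independent copies of $(Y,X)\in\{0,1\}\times\mathbb R^p$. Put $\pi(z)=\mathbb P(Y=1\mid X=z)$ and $\ell=\operatorname{logit}\pi$. Given a point $x$ and a set $\mathcal N$ of $k$ indices, let $(\hat a,\hat b)\in\mathbb R\times\mathbb R^p$ maximize

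$$\sum_{i\in\mathcal N}\Big\{Y_i\big(a+b^T(X_i-x)\big)-\log\big(1+e^{a+b^T(X_i-x)}\big)\Big\}-\lambda\|b\|_1. \tag{1}$$

Ahmad, Portier and Stupfler [1] take for $\mathcal N$ the Euclidean nearest neighbours of $x$. They assume:

- **(A1)** $X$ has a continuous density $f_X$, and $f_X(x)>0$.
- **(A2)** $\pi$ is twice differentiable, its second derivatives are continuous at $x$, and $0<\pi(x)<1$.

Their Theorem 2 gives the limit law of $(\hat a,\hat b)$ for fixed $p$. The best resulting rate for $\nabla\ell(x)$ is $n^{-1/(p+4)}$, as in the regression analogue [2]. They leave uniform bounds and high dimensions open.

The best related results we know of concern function values rather than gradients. Below, $\beta$ is the smoothness and $d$ the number of relevant coordinates or directions.

- **Relevant coordinates.** Bertin and Lecué [3], improving [4], obtain the pointwise rate $n^{-\beta/(2\beta+d)}$. They need $p\lesssim\log n$, a Lipschitz design density, and every relevant partial derivative at $x$ bounded away from zero.
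- **Relevant directions, fixed $p$.** Goldenshluger and Lepski [5] obtain $(\log n/n)^{\beta/(2\beta+d)}$ in Gaussian white noise. In random-design regression, Lepski and Serdyukova [6] attain this rate for $d=1$, $p=2$. Serdyukova [7] proves the lower bound for all $d<p$, also for anisotropic links, and lists matching upper bounds for $d\ge2$ as open. Maillard [8] treats sup-norm density estimation for $d=1$.
- **Growing $p$.** Rates are known for integrated loss [9, 10]. There the cost of the unknown structure is added to the nonparametric rate.
- **Limit laws.** Forzani, Rodriguez and Sued [11] obtain the $d$-dimensional limit law of the Nadaraya–Watson estimator, given a sufficiently accurate estimator of the subspace.

We prove two main results.

1. Theorem 1 replaces $p$ by $d$ in the main theorem of [1], under (A1)–(A2). Corollary 4 extends it to sparse models with $\log p=o(n)$.
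2. Theorem 2 gives matching upper and lower bounds for values and gradients, pointwise and uniformly, with the exact dependence on $n,p,s$. In particular it supplies the upper bound asked for in [7] for isotropic links with $\beta>1$.

## 2. Results

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for operator norms, and $P_E$ for the orthogonal projection onto a subspace $E$. The closed centred balls of radius $r$ in $\mathbb R^p$ and in $E$ are $B(r)$ and $B_E(r)$. A function $f$ is *$E$-ridge* if $f=f\circ P_E$. We write $\nabla^0f=f$ and $\nabla^1f=\nabla f$.

### 2.1 The limit law

Assume (A1)–(A2), and define

$$V=\bigcap_{r>0}\operatorname{span}\{\nabla\pi(z):|z-x|\le r\},\qquad d=\dim V.$$

The spans are nested, so they equal $V$ for small $r$. We exclude the case $d=0$, in which $\pi$ is constant near $x$.

Call $r$ *admissible* if, on $x+B(2r)$, we have $f_X>0$, $0<\pi<1$, $\nabla\pi\in V$, and the Hessian of $\pi$ is bounded. **Under (A1)–(A2), every sufficiently small $r$ is admissible.**

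The estimator has two stages.

1. From the first $\lceil n/\log n\rceil$ observations, compute the subspace $\hat V$ of Section 5.1. This uses $r$, but not $d$, $f_X$ or any bound on $\pi$.
2. Among the remaining observations with $|P_{\hat V^\perp}(X_i-x)|\le r$, let $\mathcal N$ index the $k$ with smallest $|P_{\hat V}(X_i-x)|$. Maximize (1).

Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$, and put

$$f_r=\int_{B_{V^\perp}(r)}f_X(x+v)\,dv,\qquad \tau=\Big(\frac{k}{n\omega_df_r}\Big)^{1/d},\qquad\sigma^2=\pi(x)(1-\pi(x)).$$

Let $\Xi$ have density $f_X(x+\cdot)/f_r$ on $B_{V^\perp}(r)$. Let $\mu$ be its mean and $\Sigma$ its covariance operator on $V^\perp$. If $d=p$, read $f_r=f_X(x)$ and $\mu^T\Sigma^{-1}\mu=0$. Finally, let

$$J(u)=\sum_{i:\,\partial_i\ell(x)\ne0}\operatorname{sgn}(\partial_i\ell(x))\,u_i+\sum_{i:\,\partial_i\ell(x)=0}|u_i|.$$

**Theorem 1.** *Assume (A1)–(A2) and let $r$ be admissible. Suppose that $\tau\sqrt k\to\infty$, $\tau^2\sqrt k=O(1)$ and $\lambda/(\tau\sqrt k)\to\lambda_0\in[0,\infty)$. Then $\mathbb P(\dim\hat V=d)\to1$ and*

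$$\left(\sqrt k\Big(\hat a-\ell(x)-\frac{\tau^2\Delta\ell(x)}{2(d+2)}\Big),\ \ \tau\sqrt k\,\big(\hat b-\nabla\ell(x)\big)\right)\Longrightarrow(A,U^*).$$

*Here $A\sim N\big(0,(1+\mu^T\Sigma^{-1}\mu)/\sigma^2\big)$ is independent of $W\sim N\big(0,\frac{\sigma^2}{d+2}P_V\big)$, and*

$$U^*=\operatorname*{argmax}_{u\in V}\Big\{u^TW-\frac{\sigma^2}{2(d+2)}|u|^2-\lambda_0J(u)\Big\}.$$

Since $\dim\hat V$ is consistent, $k$ and $\lambda$ may be chosen as functions of it. Taking $k\asymp n^{4/(d+4)}$ gives

$$\hat b-\nabla\ell(x)=O_{\mathbb P}\big(n^{-1/(d+4)}\big).$$

For $d=p$, the conditions and the limit are those of [1, Theorem 2]. For every $d<p$ the rate is polynomially faster. For a single-index model with $p=64$, the guarantee improves from $n^{-1/68}$ to $n^{-1/5}$.

### 2.2 Minimax rates

Translate $x$ to $0$. A subspace is *$s$-sparse* if it lies in the span of at most $s$ coordinate vectors. Fix $\beta>1$, $L>0$, $\eta\in(0,1/2)$ and $\kappa$, and put $m=\lceil\beta\rceil-1$. For $1\le d\le s\le p$, let $\mathcal P(p,s,d)$ be the set of laws satisfying the following two conditions.

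- **(S)** $\pi$ is $V$-ridge for some $s$-sparse subspace $V$ of dimension $d$. On $B(1)$ we have $\eta\le\pi\le1-\eta$, $\|D^i\pi\|\le L$ for $1\le i\le m$, and $\|D^m\pi(z)-D^m\pi(z')\|\le L|z-z'|^{\beta-m}$.
- **(D)** For every $2s$-sparse subspace $E$ with $1\le\dim E\le2d$, the law of $P_EX$ has a density on $B_E(1)$ with values in $[\kappa^{-1},\kappa]$. Also $\mathbb E|v^TX|\le\kappa$ for every unit vector $v$ with at most $2s$ nonzero entries.

We take $\kappa$ large enough, depending only on $d$, that $N(0,I_p)$ satisfies (D). Except in Section 5, the constants $c,C>0$ depend only on $(\beta,d,L,\eta,\kappa)$.

Let $\|g\|_\rho=\sup_{B(\rho)}|g|$. Thus $\rho=0$ gives pointwise loss and $\rho=1/4$ gives uniform loss. Define

$$H_0=s\log\frac{ep}s+(s-d)\log\frac{en}s,\qquad H_{1/4}=s\log\frac{ep}s+s\log\frac{en}s.$$

**Theorem 2.** *Let $j\in\{0,1\}$ and $\rho\in\{0,1/4\}$. Whenever $n\ge\max(2,s,H_\rho)$,*

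$$c\Big(\frac{H_\rho}n\Big)^{\frac{\beta-j}{2\beta+d}}\le\inf_{\hat g}\sup_{\mathcal P(p,s,d)}\mathbb E\|\hat g-\nabla^j\ell\|_\rho\le C\Big(\frac{H_\rho}n\Big)^{\frac{\beta-j}{2\beta+d}}.$$

*The lower bound holds even if $X$ is known to be standard Gaussian.*

For the gradient at a point with $\beta=2$, this reads:

| Structure | Minimax rate |
|---|---|
| none ($d=s=p$) | $n^{-1/(p+4)}$ |
| $d$ unknown coordinates | $(\log(ep)/n)^{1/(d+4)}$ |
| $d<p$ unknown directions | $(p\log(en/p)/n)^{1/(d+4)}$ |
| $d$ directions on $s>d$ unknown coordinates | $\big(s\{\log(ep/s)+\log(en/s)\}/n\big)^{1/(d+4)}$ |

So the cost of the unknown structure divides the sample size, in contrast with integrated loss. The logarithm is absent from Theorem 1 because that theorem concerns a fixed law.

## 3. Proof of the upper bound

We fit one candidate per subspace and select among them by minimum distance, following Yatracos and Devroye–Lugosi [12]. Localized versions of such tests appear in [8].

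The difficulty is that the difference of two candidates depends on up to $2d$ directions, so a direct local comparison has only about $nh^{2d}$ observations. Lemma A gives a comparison with effective sample size $nh^d$. It is a pointwise form of the kernel-commutation idea of [5]. Because it uses nonnegative weights and absolute values, it transfers to any design satisfying (D).

Fix $h\in(0,1/16]$ and $\rho\in\{0,1/4\}$.

### 3.1 A smoother

Let $G$ be a smooth radial function on $\mathbb R^{2d}$, supported in the unit ball, such that $\int Gq=q(0)$ for all polynomials $q$ of degree at most $m$. To construct it, multiply a nonnegative radial bump by the polynomial that represents evaluation at $0$ in the corresponding weighted $L^2$ inner product. That polynomial is radial by uniqueness.

Let $G_\nu$ be the $\nu$-dimensional marginal of $G$. For a bounded $E$-ridge function $f$ with $\dim E=\nu\le2d$, set

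$$S_hf(z)=\int_EG_\nu(y)f(z-hy)\,dy.$$

By Fubini's theorem, enlarging $E$ within dimension $2d$ does not change $S_hf$. The function $S_hf$ is smooth and $E$-ridge. Let $\xi$ be uniform on $B_E(2h)$. Differentiating the kernel gives, for $j=0,1$,

$$|\nabla^jS_hf(z')|\le Ch^{-j}\,\mathbb E|f(z+\xi)|\qquad\text{if }z\in E\text{ and }|P_Ez'-z|\le h. \tag{2}$$

### 3.2 Comparing two ridge functions

Let $V_a,V_b$ be $d$-dimensional subspaces, let $E=V_a+V_b$, and let $z\in B_E(\rho)$. Take independent random vectors:

- $\xi$, uniform on $B_E(2h)$;
- $W_a$, uniform on $B_{E\cap V_a^\perp}(1/16)$;
- $W_b$, uniform on $B_{E\cap V_b^\perp}(1/16)$.

A uniform vector in the zero subspace is $0$. Let $w_{abz}=w_{baz}$ be the average of the densities on $E$ of

$$z+\xi+W_a,\qquad z+\xi+W_b,\qquad z+\xi+W_a+W_b.$$

**Lemma A.** *The probability density $w_{abz}$ is supported in $B_E(1/2)$ and bounded by $Ch^{-d}$. If $f_a$ is $V_a$-ridge, $f_b$ is $V_b$-ridge, and both are bounded and measurable, then*

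$$\mathbb E|(f_a-f_b)(z+\xi)|\le3\int_Ew_{abz}\,|f_a-f_b|.$$

*Proof.* The support claim follows from $\rho+2h+1/8\le1/2$. With $\nu=\dim E$, the density of $\xi+W_a$ at $y$ is

$$\frac{\mathbb P(|y-W_a|\le2h)}{\omega_\nu(2h)^\nu}\le\frac{(32h)^{\nu-d}}{\omega_\nu(2h)^\nu}\le Ch^{-d}.$$

The same holds for $\xi+W_b$. Adding an independent vector does not increase the supremum of a density, which gives the bound on $w_{abz}$.

The identity

$$F(y)=F(y+W_a)+F(y+W_b)-F(y+W_a+W_b)$$

holds for $F=f_a$, because $f_a$ is invariant under translation by $W_a$. It holds likewise for $f_b$, and hence for $f_a-f_b$. Put $y=z+\xi$, take absolute values, and average. ∎

No condition on the angles between $V_a$ and $V_b$ is needed.

### 3.3 The estimator

**Net.** Put $\gamma=h^{\beta+d}$. For each set of $s$ coordinates, take a $\gamma$-net of its $d$-dimensional subspaces for the distance $\|P_V-P_{V'}\|$. Let $V_1,\dots,V_N$ be the union of these nets.

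If $s=d$, then $N=\binom ps$. In general $N\le\binom ps(5/\gamma)^{sd}$, by the volume bound for a $\gamma/2$-net of the $s\times d$ matrices with orthonormal columns.

For each pair $a,b$, including $a=b$, choose an $h$-net $\mathcal Z_{ab}=\mathcal Z_{ba}$ of $B_{V_a+V_b}(\rho)$ with at most $(1+2\rho/h)^{2d}$ points. The number of triples $(a,b,z)$ is then at most $M=N^2(1+2\rho/h)^{2d}$. Since $s\le(d+1)(s-d)$ when $s>d$,

$$\log M\le C\big\{s\log(ep/s)+(s-d)\log(1/h)+\log(1+\rho/h)\big\}. \tag{3}$$

**Candidates.** Split the sample into halves of sizes $n_1$ and $n_2$. Partition $V_a$ into cubes of diameter $h$. On each cube $Q$ meeting $B_{V_a}(1/2)$, fit a polynomial of degree at most $m$ by least squares to the first-half pairs $(Y_i,P_{V_a}X_i)$ with $P_{V_a}X_i\in Q$. Clip the fit to $[0,1]$. Use $0$ if the fit is not unique, and on all other cubes. This defines a $V_a$-ridge function $f_a$.

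**Selection.** For $z\in\mathcal Z_{ab}$, define

$$\psi_{abz}(y)=w_{abz}(P_{V_a+V_b}y)\operatorname{sgn}\big(f_a(y)-f_b(y)\big),\qquad T_{abz}=\frac1{n_2}\sum_i\big(Y_i-f_a(X_i)\big)\psi_{abz}(X_i),$$

where $\operatorname{sgn}0=0$ and the sum runs over the second half. Let $\hat\imath$ be an index $a$ minimizing $\max_{b,z}|T_{abz}|$. The estimator is

$$\hat\pi=S_hf_{\hat\imath}.$$

It is $V_{\hat\imath}$-ridge, and it does not use $L$, $\kappa$ or $\eta$.

**Proposition B.** *For every law in $\mathcal P(p,s,d)$ and every $t\ge1$, with probability at least $1-e^{-t}$,*

$$\|\nabla^j(\hat\pi-\pi)\|_\rho\le Ch^{-j}\left(h^\beta+\sqrt{\frac{\log M+t}{nh^d}}\right),\qquad j=0,1.$$

*Proof.* Let $\delta$ be the square root above, and put $\epsilon=h^\beta+\delta$. The left side is always at most $Ch^{-j}$, so we may assume $\delta\le1$.

We use Bernstein's inequality in the following form. Consider i.i.d. variables whose absolute values and second moments are at most $Ch^{-d}$. For $0\le u\le Cnh^d$, their average over half the sample is within $C\sqrt{u/(nh^d)}$ of its mean with probability at least $1-2e^{-u}$.

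*Step 1: discretization.* Choose a net element $V_*$ on the same $s$ coordinates as $V$, with $\|P_V-P_{V_*}\|\le\gamma$. Write $P_*=P_{V_*}$ and $\pi_*=\pi\circ P_*$. If $|P_*y|\le3/4$, then

$$|\pi(y)-\pi_*(y)|\le(L+4)\,|(P_V-P_*)y|. \tag{4}$$

Indeed, if $|(P_V-P_*)y|\le1/4$, both projections lie in $B(1)$, where $\pi$ is $L$-Lipschitz. Otherwise use $0\le\pi\le1$.

The symmetric matrix $P_V-P_*$ has rank at most $2d$ and an $s$-sparse range. Its spectral decomposition and the moment bound in (D) therefore give

$$\mathbb E\big[|\pi-\pi_*|(X)\,\mathbf 1\{|P_*X|\le3/4\}\big]\le Ch^{\beta+d}. \tag{5}$$

*Step 2: the candidate $f_*$.* Let $Q$ be one of its fitted cubes, so that $Q\subset B_{V_*}(3/4)$. Let $y_Q$ be the centre of $Q$, and let $q$ be the degree-$m$ Taylor polynomial of $\pi_*$ at $y_Q$. Let $\Phi(y)$ be the vector of monomials of degree at most $m$ in the $d$ cube coordinates of $(P_*y-y_Q)/h$, multiplied by $\mathbf 1\{P_*y\in Q\}$. Summing over the first half, put

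$$\hat\Gamma=\frac1{n_1h^d}\sum_i\Phi(X_i)\Phi(X_i)^T,\qquad\hat v=\frac1{n_1h^d}\sum_i\Phi(X_i)\big(Y_i-q(X_i)\big).$$

By (D), $\mathbb E\hat\Gamma\succeq cI$. By Taylor's theorem and (5), $|\mathbb E\hat v|\le Ch^\beta$. When $\hat\Gamma$ is invertible, the unclipped fit on $Q$ is $q+\Phi^T\hat\Gamma^{-1}\hat v$.

Apply Bernstein's inequality to each entry. For $u\le c'nh^d$ with $c'$ small, it gives $\hat\Gamma\succeq(c/2)I$ and

$$e_Q:=\sup_Q|f_*-\pi_*|\le C\big(h^\beta+\sqrt{u/(nh^d)}\big)$$

with probability at least $1-Ce^{-u}$. For larger $u$ the bound on $e_Q$ holds after enlarging $C$, because $e_Q\le1$. Hence

$$e_Q\le C\big(h^\beta+Z_Q/\sqrt{nh^d}\big),\qquad Z_Q\ge0,\qquad\mathbb Ee^{Z_Q^2/2}\le C.$$

Fix $(b,z)$ and put $\alpha_Q=\int w_{*bz}(y)\mathbf 1\{P_*y\in Q\}\,dy$. These weights are deterministic and sum to one over the fitted cubes. By Jensen's inequality,

$$\mathbb E\exp\Big\{\tfrac12\Big(\sum_Q\alpha_QZ_Q\Big)^2\Big\}\le C.$$

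Markov's inequality and a union bound now show that, with probability at least $1-e^{-t}/2$,

$$\int w_{*bz}\,|f_*-\pi_*|\le C\epsilon\qquad\text{for all }b,z. \tag{6}$$

No union bound over cubes is used. This is why no $\log n$ appears when $s=d$ and $\rho=0$.

*Step 3: selection.* Condition on a first half satisfying (6). Let $\bar T_{abz}=\mathbb E[(\pi-f_a)(X)\psi_{abz}(X)]$ be the conditional mean of $T_{abz}$. Lemma A and (D) give $|\psi_{abz}|\le Ch^{-d}$ and $\mathbb E\psi_{abz}^2(X)\le Ch^{-d}$. So, with probability at least $1-e^{-t}/2$,

$$\max_{a,b,z}|T_{abz}-\bar T_{abz}|\le C\delta.$$

By (D), (5) and (6), $|\bar T_{*bz}|\le C\epsilon$ for all $b,z$. The definition of $\hat\imath$ then gives $|\bar T_{\hat\imath bz}|\le C\epsilon$ for all $b,z$.

Since $\psi_{baz}=-\psi_{abz}$,

$$-\bar T_{abz}-\bar T_{baz}=\mathbb E\big[|f_a-f_b|(X)\,w_{abz}(P_{V_a+V_b}X)\big]\ge\kappa^{-1}\int w_{abz}|f_a-f_b|.$$

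Therefore $\int w_{\hat\imath*z}|f_{\hat\imath}-f_*|\le C\epsilon$ for every $z\in\mathcal Z_{\hat\imath*}$.

*Step 4: conclusion.* Write

$$\hat\pi-\pi=S_h(f_{\hat\imath}-f_*)+S_h(f_*-\pi_*)+S_h(\pi_*-\pi)+(S_h\pi-\pi).$$

On $B(\rho)$, the $j$th derivative of each term is at most $Ch^{-j}\epsilon$:

- for the first, use (2), Lemma A and Step 3;
- for the second, use (2) and (6) with $b=*$, noting that $w_{**z}$ is the density of $z+\xi$;
- for the third, use (2) and (4), which gives $|\pi_*-\pi|\le C\gamma$ on $B(1/2)$;
- for the fourth, use Taylor's theorem and the moment conditions on $G$. ∎

### 3.4 Choice of bandwidth

Write $H=H_\rho$ and take

$$h=\tfrac1{16}(H/n)^{1/(2\beta+d)}. \tag{7}$$

Since $H\ge s$, we have $\log(1/h)\le C\log(en/s)$, and (3) gives $\log M\le CH$. Thus, with probability at least $1-e^{-t}$,

$$\|\nabla^j(\hat\pi-\pi)\|_\rho\le C(H/n)^{\frac{\beta-j}{2\beta+d}}\sqrt{1+t/H},\qquad j=0,1. \tag{8}$$

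Let $\bar\pi$ be $\hat\pi$ clipped to $[\eta,1-\eta]$. Estimate $\ell$ by $\operatorname{logit}\bar\pi$, and $\nabla\ell$ by $\nabla\hat\pi/(\bar\pi(1-\bar\pi))$. Their errors are at most $C|\hat\pi-\pi|$ and $C(|\hat\pi-\pi|+|\nabla\hat\pi-\nabla\pi|)$ respectively, so they also satisfy (8). Integrating over $t$ proves the upper bound in Theorem 2. ∎

The proof of Proposition B uses the boundedness of $Y$ only in Bernstein's inequality. So (8) also holds in regression with a $[0,1]$-valued mean and uniformly conditionally sub-exponential noise.

## 4. Proof of the lower bound

We use the second-moment method with rotated bumps, as [6, 7] do in fixed dimension. To obtain the dependence on $p$ and $s$, we make the bumps orthogonal to affine functions and bound their overlap at every angle.

Let $X\sim N(0,I_p)$, and keep $H$ and $h$ from (7).

### 4.1 Reduction

Let $\mathbb P_f$ be the law of the sample when $\pi=1/2+f$. The likelihood ratio of one observation against $f=0$ is $1+2(2Y-1)f(X)$. For a prior on $f$ with mixture law $\mathbb Q$, it follows that

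$$K:=\int\Big(\frac{d\mathbb Q}{d\mathbb P_0}\Big)^2d\mathbb P_0\le\mathbb E_{f,f'}\exp\big\{4n\,\mathbb E_X[f(X)f'(X)]\big\}, \tag{9}$$

where $f,f'$ are independent draws from the prior.

It suffices to find a constant $\varepsilon>0$ and a prior supported in the class such that $K\le C$ and $\|\nabla^jf\|_\rho\ge\varepsilon h^{\beta-j}$.

To see this, note that $\ell=0$ under $\mathbb P_0$, while $\|\nabla^j\ell\|_\rho\ge4\varepsilon h^{\beta-j}$ under each alternative. Let $\mathcal A=\{\|\hat g\|_\rho\ge2\varepsilon h^{\beta-j}\}$. Cauchy–Schwarz gives $\mathbb Q(\mathcal A)^2\le K\,\mathbb P_0(\mathcal A)$. So either $\mathbb P_0(\mathcal A)\ge1/(4K)$ or $\mathbb Q(\mathcal A^c)\ge1/2$. In both cases the maximal risk is at least $ch^{\beta-j}$.

### 4.2 Bumps and their overlap

Fix a smooth $\phi$ supported in $[-1,1]$ with

$$\phi(0)=\phi'(0)=1,\qquad\int\phi(u)\,du=\int u\phi(u)\,du=0.$$

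Put $\varphi(u)=\phi(u/h)e^{u^2/2}$, $p'=p-d+1$ and $s'=s-d+1$. For a unit vector $b\in\mathbb R^{p'}$ with at most $s'$ nonzero entries, define

$$f_b(z)=\varepsilon h^\beta\,\varphi\big(b^T(z_d,\dots,z_p)\big)\prod_{i<d}\phi(z_i/h).$$

This is a ridge function on an $s$-sparse subspace of dimension $d$. Also $\|D^if_b\|\le C\varepsilon h^{\beta-i}$ for $0\le i\le m+1$, so

$$\|D^mf_b(z)-D^mf_b(z')\|\le C\varepsilon h^{\beta-m}\min(1,|z-z'|/h)\le C\varepsilon|z-z'|^{\beta-m}.$$

Hence (S) holds for small $\varepsilon$. Moreover $|\nabla^jf_b(0)|\ge\varepsilon h^{\beta-j}$.

Let $R(\alpha)=\mathbb E[\varphi(U)\varphi(U')]$, where $U,U'$ are jointly standard Gaussian with correlation $\alpha$. Put $\theta=\sqrt{1-\alpha^2}$. We claim that

$$|R(\alpha)|\le Ch\,\alpha^2\min(1,h/\theta). \tag{10}$$

Since $\mathbb E\varphi(U)=\mathbb E[U\varphi(U)]=0$, the Hermite expansion gives $R(\alpha)=\sum_{i\ge2}c_i^2\alpha^i$. Thus $|R(\alpha)|\le\alpha^2R(1)\le Ch\alpha^2$. The density of $(U,U')$ is at most $1/\theta$, so also $|R(\alpha)|\le Ch^2/\theta$. These two bounds prove (10) for $|\alpha|\ge1/2$. For $|\alpha|\le1/2$, the expansion gives $|R(\alpha)|\le4\alpha^2R(1/2)\le Ch^2\alpha^2$, which completes the proof of (10).

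Since $nh^{2\beta+d}\le H$, any prior on $b$ satisfies

$$K\le\mathbb E\exp\big\{C\varepsilon^2H\alpha^2\min(1,h/\theta)\big\},\qquad\alpha=b^Tb'. \tag{11}$$

### 4.3 Three priors

Let $q=\lfloor p'/s'\rfloor$ and $\Lambda=\log(eq)$. Put

$$A_1=s'\Lambda,\qquad A_2=(s-d)\log(e/h),\qquad A_3=\mathbf 1\{\rho>0\}\log(e/h).$$

We have $s\le ds'$ and $p/s\le2q$, so $s\log(ep/s)\le CA_1$. We also have

$$\log\frac{en}s=\log\frac{en}H+\log\frac Hs,\qquad s\log\frac Hs\le\frac He,\qquad\log\frac{en}H\le C\log\frac eh.$$

Substituting in the definition of $H$ gives $H\le C\max(A_1,A_2,A_3)$. We treat the three possible maxima in turn.

**Case $H\le CA_1$.** Take $s'$ disjoint blocks of $q$ coordinates. Independently in each block, choose one coordinate uniformly and give $b$ the value $\pm1/\sqrt{s'}$ there, with a fair sign. Then $s'\alpha$ is a sum of $s'$ independent variables, each with moment generating function

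$$1+\frac{\cosh t-1}q\le\exp\Big(\frac{et^2}{2\Lambda}\Big).$$

This inequality holds coefficient by coefficient. Indeed $eq=e^\Lambda\ge\Lambda^i/i!$, so for $i\ge1$,

$$q\,(2i)!/i!\ge2^iq\,i!\ge(2\Lambda)^i/e\ge(2\Lambda/e)^i.$$

Thus $\alpha$ is sub-Gaussian with variance proxy $e/A_1$, and so $\mathbb E\exp\{A_1\alpha^2/(4e)\}\le\sqrt2$. By (11), $K\le\sqrt2$ for small $\varepsilon$.

**Case $H\le CA_2$.** Here $\nu=s-d\ge1$. Take $b$ uniform on the unit sphere of $s'=\nu+1$ fixed coordinates. Then $\theta^2\sim\mathrm{Beta}(\nu/2,1/2)$.

The function $u\log(e/u)$ increases on $(0,1]$, and $\alpha^2\le2\log(1/\theta)$. Hence

$$\alpha^2\log(e/h)\min(1,h/\theta)\le\alpha^2\log(e/\theta)\le3\log(1/\theta).$$

For small $\varepsilon$, (11) gives

$$K\le\mathbb E\,\theta^{-\nu/2}=\frac{\mathrm B(\nu/4,1/2)}{\mathrm B(\nu/2,1/2)}\le2.$$

The last step holds because $u\,\mathrm B(u,1/2)=\Gamma(1/2)\Gamma(u+1)/\Gamma(u+1/2)$ is increasing, by log-convexity of the Gamma function.

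**Case $H\le CA_3$.** Here $\rho=1/4$. Use instead the functions

$$\varepsilon h^\beta\phi\big((z_d-u)/h\big)\prod_{i<d}\phi(z_i/h),$$

with $u$ uniform on $2h\mathbb Z\cap[0,1/4]$. They satisfy (S) and have the required size at the point $ue_d\in B(1/4)$. There are at least $1/(8h)$ of them, and distinct ones have product zero. So (9) gives, for small $\varepsilon$,

$$K\le1+8h\,e^{C\varepsilon^2\log(e/h)}\le1+8e.$$

This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

In this section the law is fixed, and constants may depend on it.

### 5.1 Estimating the subspace

Among the first $\lceil n/\log n\rceil$ observations, keep those with $|X_i-x|\le2r$, and replace $X_i$ by $(X_i-x)/r$. With probability tending to one, their number is of order $n/\log n$. Given this number, they are i.i.d.

Their density is bounded above and below on $B(2)$. Hence all their marginal densities are bounded above and below on unit balls, and (D) holds. Because $\nabla\pi\in V$ on $x+B(2r)$, their class probability is the $V$-ridge function $\tilde\pi(z)=\pi(x+rP_Vz)$. So their law lies in $\mathcal P(p,p,d')$ for every $d\le d'\le p$, with $\beta=2$ and suitable constants.

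For $d'=1,\dots,p$, compute the estimator of Section 3 with index dimension $d'$, $s=p$, $\beta=2$, $\rho=1/4$ and bandwidth (7). Call it $\hat\pi_{d'}$, and call its selected subspace $\hat V_{d'}$. Define

$$\hat d=\min\big\{d':\|\hat\pi_{d'}-\hat\pi_p\|_{1/4}\le1/\log n\big\},\qquad\hat V=\hat V_{\hat d}.$$

**Lemma C.** *There is $c_0>0$ such that every subspace $E$ and every $E$-ridge function $f$ satisfy*

$$\|f-\tilde\pi\|_{1/4}\ge c_0\|P_VP_{E^\perp}\|.$$

*Proof.* Choose $z_1,\dots,z_d\in B(1/8)$ such that the vectors $\nabla\tilde\pi(z_i)$ form a basis of $V$. By differentiability, there are $c_1>0$ and $t_0\in(0,1/8]$ with

$$\max_i|\tilde\pi(z_i+v)-\tilde\pi(z_i)|\ge c_1|v|\qquad\text{for all }v\in B_V(t_0).$$

Let $u\perp E$ be a unit vector. Then $f(z_i+t_0u)=f(z_i)$, whereas $\tilde\pi(z_i+t_0u)=\tilde\pi(z_i+t_0P_Vu)$. Hence $2\|f-\tilde\pi\|_{1/4}\ge c_1t_0|P_Vu|$. ∎

For $d'\ge d$, (8) gives

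$$\|\hat\pi_{d'}-\tilde\pi\|_{1/4}=O_{\mathbb P}\big((\log^2n/n)^{2/(d'+4)}\big).$$

For $d'<d$, the space $V$ contains a unit vector orthogonal to $\hat V_{d'}$, so this error is at least $c_0$ by Lemma C. Therefore $\mathbb P(\hat d=d)\to1$.

When $\dim E=d$, we have $\|P_VP_{E^\perp}\|=\|P_V-P_E\|$. Lemma C thus yields

$$\|P_{\hat V}-P_V\|=O_{\mathbb P}\big((\log^2n/n)^{2/(d+4)}\big)=o_{\mathbb P}(\tau). \tag{12}$$

For the last equality, $\tau\sqrt k\to\infty$ means $\tau n^{1/(d+2)}\to\infty$, and $2/(d+4)>1/(d+2)$.

### 5.2 The local likelihood

As in structure-adaptive estimation [13], we fit all $p$ slopes in an elongated neighbourhood. This is why the accuracy (12) suffices.

The assumptions imply $\tau\to0$ and $k\to\infty$. Write $Z_i=X_i-x$. Let $t_n$ be the $(k+1)$th smallest value of $|P_{\hat V}Z_i|$ among second-stage observations with $|P_{\hat V^\perp}Z_i|\le r$.

On $\{\hat d=d\}$, choose orthogonal matrices $O_n$ with $O_nV=\hat V$ and $O_n\to I$ in probability. Fix $u>0$. By continuity of $f_X$, the conditional probability of the set $\{|P_{\hat V}Z|<u\tau,\ |P_{\hat V^\perp}Z|\le r\}$ given the first stage is $(u^d+o_{\mathbb P}(1))k/n$. Binomial concentration gives $t_n/\tau\to1$ in probability.

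Given $\hat V$ and $t_n$, the $k$ selected observations, listed in random order, are i.i.d. from the law conditioned on

$$|P_{\hat V}Z|<t_n,\qquad|P_{\hat V^\perp}Z|\le r.$$

By passing to almost surely convergent subsequences, it suffices to treat deterministic sequences with $\|P_{\hat V}-P_V\|=o(\tau)$, $O_n\to I$ and $t_n/\tau\to1$.

Define

$$U_i=O_n^TP_{\hat V}Z_i/\tau,\qquad\zeta_i=\big(1,\ O_n^TP_{\hat V^\perp}Z_i,\ U_i\big)\in\mathbb R\times V^\perp\times V.$$

These vectors are uniformly bounded. By continuity of $f_X$, they converge in law to $\zeta=(1,\Xi,U)$, where $U$ is uniform on $B_V(1)$ and independent of $\Xi$. Also $P_VZ_i/\tau=U_i+o(1)$ uniformly.

Let $\mathcal H$ be the Hessian of $\ell$ at $x$, so that $\mathcal H=P_V\mathcal HP_V$. Put

$$a_n=\ell(x)+\frac{\tau^2\operatorname{tr}\mathcal H}{2(d+2)},\qquad\ell_i^0=a_n+\nabla\ell(x)^TZ_i.$$

For large $n$ we have $|Z_i|\le2r$, so $\ell(X_i)=\ell(x+P_VZ_i)$. Since $\nabla\ell(x)\in V$, Taylor's theorem gives, uniformly,

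$$\pi(X_i)-\operatorname{expit}\ell_i^0=\frac{\sigma^2\tau^2}2\Big(U_i^T\mathcal HU_i-\frac{\operatorname{tr}\mathcal H}{d+2}\Big)+o(\tau^2).$$

The vector $U$ is symmetric, independent of $\Xi$, and satisfies $\mathbb EUU^T=P_V/(d+2)$. Hence

$$\mathbb E\Big[\Big(U^T\mathcal HU-\frac{\operatorname{tr}\mathcal H}{d+2}\Big)\zeta\Big]=0.$$

The bounded vectors $(Y_i-\operatorname{expit}\ell_i^0)\zeta_i$ therefore have mean $o(\tau^2)=o(k^{-1/2})$. Their covariance tends to the positive definite matrix $\Gamma=\sigma^2\mathbb E\zeta\zeta^T$. Lindeberg's theorem and Chebyshev's inequality give

$$\frac1{\sqrt k}\sum_{i\in\mathcal N}(Y_i-\operatorname{expit}\ell_i^0)\zeta_i\Longrightarrow\mathcal W\sim N(0,\Gamma),\qquad\frac1k\sum_{i\in\mathcal N}\operatorname{expit}'(\ell_i^0)\,\zeta_i\zeta_i^T\xrightarrow{\mathbb P}\Gamma.$$

Parametrize (1) by $\vartheta=(u_0,v,u)\in\mathbb R\times V^\perp\times V$, through

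$$a=a_n+\frac{u_0}{\sqrt k},\qquad b=\nabla\ell(x)+\frac{O_n(u+\tau v)}{\tau\sqrt k}.$$

The linear predictor becomes $\ell_i^0+\vartheta^T\zeta_i/\sqrt k$. For fixed $\vartheta$, the second-order expansion of the log-likelihood has remainder $O(k^{-1/2})$. Since $\tau\sqrt k\to\infty$, the increment of the penalty eventually equals

$$\frac\lambda{\tau\sqrt k}\,J\big(O_n(u+\tau v)\big),$$

which tends to $\lambda_0J(u)$. So the objective, minus its value at $\vartheta=0$, converges in finite-dimensional distributions to

$$\vartheta^T\mathcal W-\tfrac12\vartheta^T\Gamma\vartheta-\lambda_0J(u).$$

We now apply the convexity lemma [14]. It states that if random concave functions on a Euclidean space converge in finite-dimensional distributions to a finite function with an almost surely unique maximizer, then their maximizers exist with probability tending to one and converge in law to that maximizer.

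The matrix $\Gamma$ is block diagonal, with blocks

$$\sigma^2\begin{pmatrix}1&\mu^T\\\mu&\Sigma+\mu\mu^T\end{pmatrix}\quad\text{and}\quad\frac{\sigma^2}{d+2}I_V.$$

The limiting problem therefore splits into two independent problems. The first gives a centred Gaussian $u_0$ whose variance is the top-left entry of the inverse of the first block, namely $(1+\mu^T\Sigma^{-1}\mu)/\sigma^2$. The second gives $u=U^*$. Finally,

$$\tau\sqrt k\,(\hat b-\nabla\ell(x))=O_n(\hat u+\tau\hat v)=\hat u+o_{\mathbb P}(1).\qquad∎$$

## 6. Two consequences

Fix $j$, $\rho$ and $\bar d$. Let $(d_1,s_1),\dots,(d_I,s_I)$ be distinct pairs, nondecreasing in both entries, with $d_I\le\bar d$. Suppose each satisfies the conditions of Theorem 2, and let $r_i$ be its minimax rate. Examples are unknown $s$ with $d$ given, unknown $d$ with $s=p$, and an unknown bounded number of relevant coordinates.

**Corollary 3 (adaptation).** *For each $t\ge1$ there is one estimator $\hat g$ with the following property. If (D) holds for $(d_I,s_I)$ and (S) holds for $(d_i,s_i)$, then*

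$$\mathbb P\big(\|\hat g-\nabla^j\ell\|_\rho\le C\sqrt t\,r_i\big)\ge1-e^{-t}.$$

*The constant $C$ depends only on $(\beta,\bar d,L,\eta,\kappa)$. The estimator may use these parameters, but not $i$.*

*Proof.* Condition (S) holds for every index $l\ge i$. Apply (8) to the $l$th estimator with confidence parameter $t+s_l+\log\bar d$. The failure probabilities sum to at most $e^{-t}$. Outside these failures, for every $l\ge i$, the target lies in the ball of radius $C\sqrt t\,r_l$ around the $l$th estimator.

Following Lepski [15], take the smallest $l_0$ for which the balls with indices $l\ge l_0$ have a common point, and output such a point. Then $l_0\le i$, so both the output and the target lie in the $i$th ball. ∎

**Corollary 4 (limit law when $p\gg n$).** *Let $x=0$ and $\beta=2$, let $s$ be fixed, and suppose $\log p=o(n)$. Suppose the laws lie in $\mathcal P(p,s,s)$ and $\pi(z)=\pi_0(z_S)$. Assume that the law of $(Y,X_S)$ does not depend on $n$ and satisfies the hypotheses of Theorem 1, and that no first partial derivative of $\pi_0$ vanishes identically on the ball of radius $1/4$. Then an estimator that does not know $S$ attains the limit law of Theorem 1 for $(Y,X_S)$. Its gradient entries outside $S$ are zero with probability tending to one.*

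*Proof.* Compute $\hat\pi$ with $d=s$ and $\rho=1/4$ from $\lceil\sqrt{n\log(ep)}\rceil=o(n)$ observations. By (8), its uniform gradient error is $O_{\mathbb P}(\epsilon_n)$ for a known sequence $\epsilon_n\to0$. Hence

$$\hat S=\{i:\|\partial_i\hat\pi\|_{1/4}>\sqrt{\epsilon_n}\}$$

equals $S$ with probability tending to one. Apply Theorem 1 to the coordinates $\hat S$ of the remaining $n-o(n)$ observations, and set the other entries to zero. ∎

Unlike in [3], relevant partial derivatives may vanish at the target point.

**Scope.** The subspace search is exhaustive. It takes polynomial time in $n$ and $p$ for bounded $s$, and we make no claim of efficiency beyond that. The dependence of the constants on $d$ and $\beta$ is not optimized.
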